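# Full $L^p$ concentration of idempotents on measurable sets for every non-even exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $p>0$ that is not an even integer, exponential sums with coefficients $0$ or $1$ can concentrate all but an arbitrarily small proportion of their $L^p$ mass on any symmetric set of positive measure. This settles the range $0<p\le1$ left open by Bonami and Révész. More generally, one such sum can approximate prescribed mass distributions for a whole compact set of non-even exponents at once. We also prove the conjecture of Anderson, Ash, Jones, Rider and Saffari that arcs and measurable sets have the same concentration constant, and we improve the lower bound at every even exponent $p\ge4$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$ and $2\mathbb N=\{2,4,\dots\}$. An *idempotent* is a sum $f(x)=\sum_{n\in S}e(nx)$, where $S\subset\mathbb Z$ is finite and nonempty. It has *gaps larger than $N$* if any two elements of $S$ differ by more than $N$. For $p>0$ and measurable $E\subset\mathbb T$, put
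$$\mu_p(f;E)=\frac{\int_E|f|^p}{\int_{\mathbb T}|f|^p},\qquad \sigma_p(E)=\sup_{f\text{ idempotent}}\mu_p(f;E).$$
The constants $C_p\le C_p^*$ of Anderson, Ash, Jones, Rider and Saffari [1] are defined by
$$C_p^p=\inf_{|E|>0}\sigma_p(E),\qquad (C_p^*)^p=\inf_{J\text{ an arc},\ |J|>0}\sigma_p(J).$$

Since $|f|$ is even, it is natural to use *symmetric* sets, those with $E=-E$. Let $\gamma_p$ be the infimum of $\sigma_p$ over symmetric sets of positive measure, and $\gamma_p^*$ its infimum over nonempty symmetric open sets. The set function $\sigma_p$ is monotone, and $\sigma_p(E\cup-E)=2\sigma_p(E)$ when $|E\cap-E|=0$. Hence
$$\gamma_p=2C_p^p,\qquad \gamma_p^*=2(C_p^*)^p.$$

### Previously known results

The main theorem of [1] gives explicit positive lower bounds for $C_p$ when $p>1$. For $p=2$ the exact value
$$\gamma_2=\gamma_2^*=\sup_{x>0}\frac{2\sin^2x}{\pi x}=0.4613\ldots$$
is due to Ash, Jones and Saffari [2] and to Déchamps-Gondim, Lust-Piquard and Queffélec [6]. For other exponents the best results are those of Bonami and Révész [4, 5]:

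- If $p\notin2\mathbb N$, then $\gamma_p^*=1$. If also $p>1$, then $\gamma_p=1$.
- One has $\gamma_p>0$ for $1/2<p\le1$, and $\gamma_1>0.96$.
- One has $0.495<\gamma_4\le1/2$, and $0.483<\gamma_p\le1/2$ for even $p\ge6$.

The lower bounds in the last item come from the following estimate [5, §§2, 4], in which $\operatorname{sinc}u=(\sin u)/u$:
$$\gamma_p\ge\beta_p:=\sup_{L=1,2,\dots}\ \sup_{0<t<1/2}\frac{2|\operatorname{sinc}\pi t|^{Lp}}{\sum_{n\in\mathbb Z}|\operatorname{sinc}\pi nt|^{Lp}}\qquad(p>2).\tag{1}$$

Bonami and Révész [4, §1] leave open whether $\gamma_p>0$ for $p\le1/2$, and whether $\gamma_p=1$ for $1/2<p\le1$. The equality $C_p=C_p^*$ is conjectured in [1, §1.2]. The results above leave it open for $p\le1$ and for even $p\ge4$.

### New results

**Theorem 1.** *For every $p>0$ with $p\notin2\mathbb N$, we have $\gamma_p=1$, or equivalently $C_p=2^{-1/p}$. More precisely, if $|E|>0$, then*
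$$\sigma_p(E)=\begin{cases}1&\text{if }|E\cap-E|>0,\\ 1/2&\text{if }|E\cap-E|=0.\end{cases}$$
*Moreover, for each symmetric $E$ of positive measure there is a single sequence of idempotents $f_n$, with gaps tending to infinity, such that*
$$\lim_{n\to\infty}\mu_p(f_n;E)=\begin{cases}1&\text{for every }p\in(0,\infty)\setminus2\mathbb N,\\ |E|&\text{for every }p\in2\mathbb N.\end{cases}$$

The value of $\gamma_p$ is new for $0<p\le1$, and the simultaneous statement is new also for $p>1$. Both follow from a more general theorem.

**Theorem 2.** *Let $K\subset(0,\infty)\setminus2\mathbb N$ be compact. Let $p\mapsto\rho_p$ be a continuous map from $K$ to $L^1(\mathbb T)$ whose values are even probability densities. Given measurable sets $E_1,\dots,E_r$, a number $\varepsilon>0$ and an integer $N\ge1$, there is an idempotent $f$ with gaps larger than $N$ such that, for every $i$,*
$$\Big|\mu_p(f;E_i)-\int_{E_i}\rho_p\Big|<\varepsilon\qquad(p\in K),$$
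$$\big|\mu_p(f;E_i)-|E_i|\big|<\varepsilon\qquad(p=2,4,\dots,2N).$$

For example, one idempotent can have almost all of its $L^{1/3}$, $L^1$ and $L^3$ masses on three prescribed disjoint symmetric sets of positive measure.

**Theorem 3.** *For every $p>0$, we have $C_p=C_p^*$. Equivalently, $\gamma_p=\gamma_p^*$.*

**Theorem 4.** *Let $p>2$, and let $w\in L^2(\mathbb T)\setminus\{0\}$ take its values in the sector $\Sigma_p=\{re^{i\varphi}:r\ge0,\ 0\le\varphi\le\pi/p\}$. Then*
$$\gamma_p\ge R_p(w):=\frac{|\hat w(1)|^p+|\hat w(-1)|^p}{\sum_{n\in\mathbb Z}|\hat w(n)|^p}.\tag{2}$$
*Consequently $\gamma_p>\beta_p$ for every even $p\ge4$, and $\gamma_4>0.496$.*

The numerical gain in Theorem 4 is small, and the exact value of $\gamma_p$ for even $p\ge4$ remains open. These are now the only exponents for which it is unknown.

### Method and credit

As in [4], we build idempotents in several variables, integrate out all variables but one, and return to the circle by a lacunary substitution. Bonami and Révész credit this device to a suggestion of Tao. They then reach measurable sets by Diophantine approximation, which causes their restrictions on $p$.

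We avoid that step by showing that the *logarithms* of the resulting marginals are uniformly dense, modulo constants, in the even continuous functions. The use of a trinomial to isolate a binomial coefficient $\binom{p/2}{m}$ goes back to the work of Hardy–Littlewood and Boas [3] on the majorant problem.

## 2. Blocks and marginals

A *block* is a nonempty finite sum
$$F(x,y)=\sum_j e(a_jx+b_j\cdot y),\qquad(x,y)\in\mathbb T\times\mathbb T^d,$$
in which the pairs $(a_j,b_j)\in\mathbb Z\times\mathbb Z^d$ are distinct. The dimension $d$ is arbitrary. The block is *separated* if the vectors $b_j$ are themselves distinct. For any continuous $F$ on $\mathbb T\times\mathbb T^d$, define the marginal
$$M_pF(x)=\int_{\mathbb T^d}|F(x,y)|^p\,dy.$$

Two operations preserve separated blocks:

- The product $F(x,y)G(x,y')$, with disjoint sets of auxiliary variables, has marginal $M_pF\cdot M_pG$.
- For an integer $n\ge1$, the block $F(nx,y)$ has marginal $(M_pF)(nx)$.

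The next lemma is standard; compare [4, §3].

**Lemma 5.** *Let $F$ be a block, and put $f_R(x)=F(x,Rx,R^2x,\dots,R^dx)$ for positive integers $R$. Then $f_R$ is an idempotent for large $R$. If $F$ is separated, the gaps of $f_R$ tend to infinity. For every measurable $E$,*
$$\int_E|f_R|^p\longrightarrow\int_EM_pF\qquad(R\to\infty),$$
*uniformly for $p$ in compact subsets of $(0,\infty)$. In particular,*
$$\sigma_p(E)\ge\frac{\int_EM_pF}{\int_{\mathbb T}M_pF}.\tag{3}$$

*Proof.* The difference of the frequencies of two terms of $f_R$ is a nonzero polynomial in $R$. It is nonconstant if $F$ is separated. This proves the first two assertions.

On $C(\mathbb T^{1+d})$ consider the functionals
$$\Lambda_R(\phi)=\int_E\phi(x,Rx,\dots,R^dx)\,dx-\int_E\int_{\mathbb T^d}\phi(x,y)\,dy\,dx,$$
which have norm at most $2$. Let $\phi=e(ax+b\cdot y)$. If $b=0$, then $\Lambda_R(\phi)=0$. Otherwise $\Lambda_R(\phi)\to0$ by the Riemann–Lebesgue lemma. By density and the norm bound, $\Lambda_R\to0$ uniformly on compact subsets of $C(\mathbb T^{1+d})$. Since $p\mapsto|F|^p$ is continuous from $(0,\infty)$ into that space, the lemma follows. ∎

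## 3. Prescribing the marginals

Fix a compact set $P\subset(0,\infty)$. Call a continuous function $\Psi:P\times\mathbb T\to\mathbb R$ *attainable* if for every $\varepsilon>0$ there are a separated block $F$ and a function $c:P\to\mathbb R$ such that
$$M_pF(x)>0,\qquad|\log M_pF(x)-c(p)-\Psi(p,x)|<\varepsilon\qquad(p\in P,\ x\in\mathbb T).$$

Continuous functions of $p$ alone are attainable, using $F=1$. Uniform limits of attainable functions are attainable. By the two operations of Section 2, the class is also closed under addition and under the substitutions $x\mapsto nx$.

**Lemma 6.** *If $u(x,y)$ is a separated block and $\delta>0$, then*
$$\log\int\big(1+\delta|u(x,y)|^2\big)^{p/2}\,dy$$
*is attainable.*

*Proof.* Introduce new auxiliary variables $z_j,z_j'\in\mathbb T$, and set
$$F_n=\sum_{j=1}^{n}e(z_j)+u(x,y)\sum_{j=1}^{\lfloor\delta n\rfloor}e(z_j').$$
This is a separated block. Write $n^{-1/2}F_n=X_n+u(x,y)Y_n$, where $X_n$ and $Y_n$ are the two sums divided by $\sqrt n$. Regard the new variables as independent and uniformly distributed.

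By the central limit theorem, $(X_n,Y_n)$ converges in law to $(Z,\sqrt\delta\,Z')$, where $Z,Z'$ are independent rotation-invariant complex Gaussians with $\mathbb E|Z|^2=\mathbb E|Z'|^2=1$. Expanding the powers gives, for every integer $k\ge1$,
$$\mathbb E|X_n|^{2k}\le k!,\qquad\mathbb E|Y_n|^{2k}\le k!\,\delta^k.$$
These bounds give uniform integrability. Hence, whenever $p_n\to p>0$ and $v_n\to v\in\mathbb C$,
$$\mathbb E|X_n+v_nY_n|^{p_n}\longrightarrow\mathbb E|Z+v\sqrt\delta\,Z'|^p=(1+\delta|v|^2)^{p/2}\,\mathbb E|Z|^p.$$
The convergence of $\mathbb E|X_n+vY_n|^p$ is therefore uniform on compact sets of pairs $(p,v)$. Taking $v=u(x,y)$ and integrating in $y$, we obtain
$$\frac{M_pF_n(x)}{n^{p/2}\,\mathbb E|Z|^p}\longrightarrow\int\big(1+\delta|u(x,y)|^2\big)^{p/2}\,dy$$
uniformly on $P\times\mathbb T$. The limit is at least $1$, so the logarithms also converge uniformly. ∎

**Lemma 7.** *For integers $m\ge2$, $n\ge1$ and real $t\ge0$, the function*
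$$t\binom{p/2}{m}\cos2\pi nx$$
*is attainable.*

*Proof.* We may assume $n=1$ and $t>0$. Take the separated block
$$u(x,y)=1+e(y)+e(x+my).$$
The terms of $u^j$ are multiples of $e(lx+(k+ml)y)$, with $k,l\ge0$ and $k+l\le j$.

If $j<m$, different pairs $(k,l)$ give different frequencies in $y$. By Parseval's identity, $\int|u|^{2j}dy$ is then independent of $x$.

If $j=m$, there is exactly one coincidence, between $(k,l)=(m,0)$ and $(0,1)$. The resulting coefficient of $e(my)$ is $1+m\,e(x)$. Hence
$$\int|u(x,y)|^{2m}\,dy=\text{const}+2m\cos2\pi x.$$

Let $H_\delta(p,x)=\int(1+\delta|u|^2)^{p/2}dy$. Since $|u|\le3$, Taylor's formula gives, as $\delta\to0$,
$$H_\delta(p,x)=a_\delta(p)+2m\binom{p/2}{m}\delta^m\cos2\pi x+O(\delta^{m+1}).$$
Here $a_\delta$ is continuous, $a_\delta(p)=1+O(\delta)$, and the error terms are uniform on $P\times\mathbb T$. Thus
$$\log H_\delta(p,x)-\log a_\delta(p)=2m\binom{p/2}{m}\delta^m\cos2\pi x+O(\delta^{m+1}).\tag{4}$$

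By Lemma 6, the left side of (4) is attainable, and so is its product with any positive integer $J$. Choose $\delta=(t/(2mJ))^{1/m}$. That product is then $t\binom{p/2}{m}\cos2\pi x+O(\delta)$. Let $J\to\infty$. ∎

For a fixed $p\notin2\mathbb N$, the numbers $\binom{p/2}{m}$ are nonzero and eventually alternate in sign. So when $P=\{p\}$, Lemma 7 already gives every real cosine polynomial, which is all that is needed for $\gamma_p=1$. The next lemma allows us to treat many exponents at once.

**Lemma 8.** *Let $S\subset(0,\infty)\setminus\mathbb Z$ be compact, and let $m_0\ge2$. Finite linear combinations with nonnegative coefficients of the functions $s\mapsto\binom sm$, $m\ge m_0$, are dense in $C(S,\mathbb R)$.*

*Proof.* Otherwise the Hahn–Banach theorem gives a nonzero finite real measure $\nu$ on $S$ with
$$\int\binom sm\,d\nu(s)\ge0\qquad(m\ge m_0).\tag{5}$$
For $m>s$, the reflection formula and the beta integral give
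$$\binom sm=\frac{(-1)^m\,\Gamma(m-s)}{\Gamma(-s)\,m!}=(-1)^{m+1}\frac{\sin\pi s}{\pi}\int_0^1t^{m-s-1}(1-t)^s\,dt.\tag{6}$$
Put $b=\max S$, and define
$$g(t)=\int_S\Big(\frac{1-t}{t}\Big)^s\sin(\pi s)\,d\nu(s),\qquad H(z)=\int_0^1t^{z-1}g(t)\,dt.$$
Since $|g(t)|\le\|\nu\|\,t^{-b}$, the function $H$ is bounded and holomorphic in the half-plane $\operatorname{Re}z>b+1$. It is real on the real axis. By (5) and (6), $(-1)^{m+1}H(m)\ge0$ for all large integers $m$. Hence $H$ has a zero $x_j\in[2j,2j+1]$ for every large $j$.

The real zeros of a nonzero bounded holomorphic function in this half-plane satisfy the Blaschke condition
$$\sum_j\frac{x_j-b-1}{1+(x_j-b-1)^2}<\infty.$$
Our zeros violate it, so $H\equiv0$.

Fix an integer $M>b+1$. The function $t^{M-1}g(t)$ is bounded and continuous on $(0,1)$, and all its moments vanish. By the Weierstrass theorem, $g\equiv0$. Substituting $\xi=\log((1-t)/t)$, we get
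$$\int_Se^{\xi s}\sin(\pi s)\,d\nu(s)=0\qquad(\xi\in\mathbb R).$$
Differentiating at $\xi=0$ shows that all moments of the compactly supported measure $\sin(\pi s)\,d\nu(s)$ vanish, so this measure is zero. Since $\sin\pi s\ne0$ on $S$, it follows that $\nu=0$, a contradiction. ∎

**Proposition 9.** *Let $K\subset(0,\infty)\setminus2\mathbb N$ be compact, let $N\ge1$, and put $P=K\cup\{2,4,\dots,2N\}$. Every continuous $\Psi:P\times\mathbb T\to\mathbb R$ that is even in $x$ and vanishes for $p=2,4,\dots,2N$ is attainable.*

*Proof.* The Fejér means of $\Psi$ in $x$ converge uniformly on $P\times\mathbb T$. It therefore suffices to treat $\psi(p)\cos2\pi nx$, where $n\ge1$ and $\psi\in C(P,\mathbb R)$ vanishes at $2,4,\dots,2N$.

By Lemma 8, $\psi$ is a uniform limit on $K$ of finite sums $\sum_{m>N}t_m\binom{p/2}{m}$ with $t_m\ge0$. Each such sum vanishes at $p=2,4,\dots,2N$, so the approximation is uniform on $P$. Now apply Lemma 7. ∎

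## 4. Proofs of Theorems 2 and 1

*Proof of Theorem 2.* Let $\mathcal F_D$ be the Fejér kernel of order $D$. For $0<\eta<1$ and $p\in K$, put
$$\tilde\rho_p=(1-\eta)\,\rho_p*\mathcal F_D+\eta.$$
These are strictly positive even probability densities, jointly continuous in $(p,x)$. The family $\{\rho_p:p\in K\}$ is compact in $L^1$. We can therefore choose $\eta$ and $D$ so that
$$\|\tilde\rho_p-\rho_p\|_1<\varepsilon/3\qquad(p\in K).$$
Set $\tilde\rho_p=1$ for $p=2,4,\dots,2N$, and let $P$ be as in Proposition 9.

By that proposition, $\log\tilde\rho_p(x)$ is attainable. So for any $\delta>0$ there is a separated block $F$ with
$$e^{-2\delta}\tilde\rho_p(x)\le\frac{M_pF(x)}{\int_{\mathbb T}M_pF}\le e^{2\delta}\tilde\rho_p(x)\qquad(p\in P,\ x\in\mathbb T).$$
Choose $\delta$ with $e^{2\delta}-1<\varepsilon/3$.

Apply Lemma 5 to $E_1,\dots,E_r$ and $\mathbb T$. The function $p\mapsto\int M_pF$ is continuous and positive, so it is bounded away from zero on $P$. Hence, for large $R$, the idempotent $f_R$ has gaps larger than $N$ and satisfies
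$$\left|\mu_p(f_R;E_i)-\frac{\int_{E_i}M_pF}{\int_{\mathbb T}M_pF}\right|<\varepsilon/3\qquad(p\in P,\ 1\le i\le r).$$
Adding the three errors proves the theorem. ∎

*Proof of Theorem 1.* Let $E$ be symmetric with $|E|>0$. Apply Theorem 2 with $E_1=E$, $\rho_p=1_E/|E|$, $\varepsilon=1/n$, $N=n$ and
$$K=\{p\in[1/n,n]:\operatorname{dist}(p,2\mathbb N)\ge1/n\}.$$
The resulting idempotents $f_n$ have the stated limits. In particular, $\gamma_p=1$ for all $p\notin2\mathbb N$.

Now let $E$ be any set of positive measure, and let $p\notin2\mathbb N$. If $|E\cap-E|>0$, then $\sigma_p(E)\ge\sigma_p(E\cap-E)=1$. Otherwise $2\sigma_p(E)=\sigma_p(E\cup-E)=1$. ∎

## 5. Arcs and measurable sets

Let $D_N(x)=\sum_{n=0}^{N-1}e(nx)$. For $p>1$ we use the elementary estimates
$$\|D_N\|_p^p\ge c_pN^{p-1},\qquad|D_N(x)|\le\frac1{|\sin\pi x|},\tag{7}$$
where $c_p>0$. The first holds because $|D_N(x)|\ge2N/\pi$ for $|x|\le1/(2N)$.

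*Proof of Theorem 3.* Any arc $J\subset(0,1/2)$ has $\sigma_p(J)\le1/2$. For $p\le1$, Theorem 1 therefore gives $1/2=C_p^p\le(C_p^*)^p\le1/2$.

Let $p>1$, $|E|>0$ and $0<\varepsilon<1$. By (7), the even probability densities $k_N=|D_N|^p/\|D_N\|_p^p$ form an approximate identity. Thus $1_E*k_N\to1_E$ in $L^1$. For some $N$, the continuous function $1_E*k_N$ consequently exceeds $1-\varepsilon$ on an arc $J$ of positive length.

For any idempotent $f$, the function
$$F(x,y)=f(x-y)D_N(y)$$
is a block. Indeed, its frequencies are the distinct pairs $(a,n-a)$, where $a$ is a frequency of $f$ and $0\le n<N$. Its marginal is $\|D_N\|_p^p\,(|f|^p*k_N)$. By (3) and the evenness of $k_N$,
$$\sigma_p(E)\ge\frac{\int_{\mathbb T}|f|^p\,(1_E*k_N)}{\int_{\mathbb T}|f|^p}\ge(1-\varepsilon)\,\mu_p(f;J).$$
Taking the supremum over $f$ gives $\sigma_p(E)\ge(1-\varepsilon)(C_p^*)^p$. Since $\varepsilon$ and $E$ are arbitrary, $C_p\ge C_p^*$. ∎

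## 6. Even exponents: proof of Theorem 4

Throughout this section, $p>2$. Steps 1–3 prove (2), and Steps 4–5 derive its consequences.

### Step 1. Nonnegative coefficients

*Inequality (3) holds for every nonzero continuous $F$ on $\mathbb T^{1+d}$ with nonnegative, summable Fourier coefficients.*

We use random selection, as Bonami and Révész do for the same purpose [4, 5]. Normalize the coefficients of $F$ to have sum $1$. Choose characters $\chi_0,\dots,\chi_{N-1}$ of $\mathbb T^{1+d}$ independently with this distribution, so that $\mathbb E\chi_n(x,y)=F(x,y)$. Then
$$G_N(x,y,z)=\sum_{n=0}^{N-1}\chi_n(x,y)\,e(nz)$$
is always a block.

At each point, $G_N-F(x,y)D_N(z)$ is a sum of $N$ independent mean-zero variables of modulus at most $2$. By the Marcinkiewicz–Zygmund inequality, its $p$-th absolute moment is $O_p(N^{p/2})$. Integrating over the torus, we find a choice of characters for which
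$$\|G_N-F\otimes D_N\|_p=O_p(N^{1/2})=o(\|D_N\|_p).$$
The last equality uses (7) and $p>2$. Minkowski's inequality now gives
$$\|D_N\|_p^{-p}\int_EM_pG_N\longrightarrow\int_EM_pF$$
for every measurable $E$, including $\mathbb T$. Apply (3) to $G_N$ and let $N\to\infty$.

### Step 2. Coefficients in a sector

*If $T\ne0$ is a trigonometric polynomial with coefficients in $\Sigma_p$, and $E$ is symmetric, then*
$$\sigma_p(E)\ge\frac{\int_E|T|^p}{\int_{\mathbb T}|T|^p}.\tag{8}$$

Write $T=A+\zeta B$, where $\zeta=e^{i\pi/p}$ and $A,B$ have nonnegative coefficients. For $0<r<1$, let
$$V_r(y)=(1-r\,e(y))^{-1/p},\qquad\alpha_r(y)=\arg(1-r\,e(y))\in(-\pi/2,\pi/2).$$
Such functions are familiar as near-extremals in M. Riesz's conjugate function inequality. Both $V_r$ and $\overline{V_r}$ have nonnegative, summable Fourier coefficients. Step 1 therefore applies to
$$F_r(x,y)=A(x)\overline{V_r(y)}+B(x)V_r(y),$$
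whose marginal is
$$M_pF_r(x)=\int_{\mathbb T}\big|A(x)+e^{-2i\alpha_r(y)/p}B(x)\big|^p\frac{dy}{|1-r\,e(y)|}.$$

The total mass $I_r=\int|1-r\,e(y)|^{-1}dy$ tends to infinity as $r\to1$, whereas
$$\int_{\mathbb T}\frac{\cos\alpha_r(y)}{|1-r\,e(y)|}\,dy=\operatorname{Re}\int_{\mathbb T}\frac{dy}{1-r\,e(y)}=1.$$
Also, $\alpha_r$ is odd and the weight is even. So under the probability measure $I_r^{-1}|1-r\,e(y)|^{-1}dy$, the law of $\alpha_r$ converges to $\frac12(\delta_{\pi/2}+\delta_{-\pi/2})$. Thus, pointwise and boundedly,
$$I_r^{-1}M_pF_r(x)\longrightarrow\tfrac12\big(|A(x)+\zeta B(x)|^p+|A(x)+\bar\zeta B(x)|^p\big).$$
Since $A$ and $B$ have real coefficients, the limit equals $\frac12(|T(x)|^p+|T(-x)|^p)$. As $E$ is symmetric, (8) follows.

### Step 3. Proof of (2)

The Fejér means of $w$ take values in the closed convex cone $\Sigma_p$. Their Fourier coefficients converge to $\hat w$ in $\ell^2$, hence in $\ell^p$. We may therefore assume that $w$ is a trigonometric polynomial, of degree at most $D$ with $D\ge1$.

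Let $U$ be a nonempty symmetric open set, and choose an irrational $a\in U$. Sampling along a rotation, as in [2] and [1, §3], put
$$T_N(x)=\sum_{n=0}^{N-1}w(-na)\,e(nx)=\sum_{|j|\le D}\hat w(j)\,D_N(x-ja).$$
Its coefficients lie in $\Sigma_p$. Choose disjoint open arcs $J_j$ centred at the distinct points $ja$, $|j|\le D$, with $J_{\pm1}\subset U$.

By (7), $T_N=\hat w(j)D_N(x-ja)+O(1)$ on $J_j$, and $T_N=O(1)$ outside these arcs, uniformly in $N$. Hence
$$\|D_N\|_p^{-p}\int_{J_j}|T_N|^p\longrightarrow|\hat w(j)|^p,$$
while the normalized integral outside the arcs tends to zero. By (8), $\sigma_p(U)\ge R_p(w)$. Thus $\gamma_p^*\ge R_p(w)$, and Theorem 3 gives (2).

### Step 4. Strict improvement of (1)

Let $p\ge4$ be even, and take a maximizing sequence $(L_j,t_j)$ in (1). The denominator there is at least $1$, and $\operatorname{sinc}u\le e^{-u^2/6}$ on $[0,\pi]$. Since $\beta_p>0$, the numbers $L_jt_j^2$ are bounded. After passing to a subsequence, one of two cases occurs.

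- We have $t_j\to t>0$, and $L_j=L$ is constant. Let $w_0$ be the $L$-fold convolution power on $\mathbb T$ of $t^{-1}1_{[-t/2,t/2]}$.
- We have $t_j\to0$ and $\pi^2L_jt_j^2/6\to\lambda$, so that $(\operatorname{sinc}\pi nt_j)^{L_j}\to e^{-\lambda n^2}$. Here $\lambda>0$, since otherwise the denominators in (1) would tend to infinity. Let $w_0$ be the periodized Gaussian with $\hat w_0(n)=e^{-\lambda n^2}$.

In both cases $(\operatorname{sinc}\pi nt_j)^{L_j}\to\hat w_0(n)$ for every $n$, so Fatou's lemma gives $\beta_p\le R_p(w_0)$. The function $w_0$ is even and nonnegative, and it is bounded away from zero on some interval $I=(-c,c)$.

Suppose that $\gamma_p\le\beta_p$. By (2), $w_0$ then maximizes $R_p$ among nonzero nonnegative $L^2$ functions. Let $h$ be smooth, real, even and supported in $I$. Then $w_0+\varepsilon h\ge0$ for small $|\varepsilon|$, so the derivative of $R_p(w_0+\varepsilon h)$ vanishes at $\varepsilon=0$. This says that
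$$\sum_n\hat w_0(n)^{p-1}\hat h(n)=\kappa\,\hat h(1),\qquad\kappa=\frac{2\hat w_0(1)^{p-1}}{R_p(w_0)}>0.$$
Let $W$ be the $(p-1)$-fold convolution power of $w_0$, which is continuous and even. By Parseval's identity, $W(x)=\kappa\cos2\pi x$ on $I$.

In the first case this is impossible, because $W$ is piecewise polynomial. In the second case $W$ is real analytic, so the identity would hold on all of $\mathbb T$, contradicting $\int W=1$. Hence $\gamma_p>\beta_p$.

### Step 5. The exponent $4$

Put $t=0.68$, $\tau=t/(2\pi)$ and $\omega=e^{i\pi/8}$. The function
$$w=1_{[0,\tau)}+\omega\,1_{[\tau,2\tau)}+\omega^2\,1_{[2\tau,3\tau)}$$
takes its values in $\Sigma_4$, and
$$|\hat w(\pm1)|=\frac{\sin(t/2)}{\pi}\,\big|1+\omega e^{\mp it}+\omega^2e^{\mp2it}\big|.$$
The identity
$$|1+e^{i\theta}+e^{2i\theta}|^4=19+32\cos\theta+20\cos2\theta+8\cos3\theta+2\cos4\theta$$
gives $|\hat w(1)|^4+|\hat w(-1)|^4=2\pi^{-4}\sin^4(t/2)\,Q$, where
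$$Q=19+32\cos\tfrac\pi8\cos t+20\cos\tfrac\pi4\cos2t+8\cos\tfrac{3\pi}8\cos3t.$$

Let $\Delta=1_{[0,\tau)}*1_{[0,\tau)}$. Then
$$(w*w)(x)=\sum_{j=0}^4d_j\,\omega^j\,\Delta(x-j\tau),\qquad(d_0,\dots,d_4)=(1,2,3,2,1).$$
Since $6\tau<1$, only consecutive translates overlap. We have $\int\Delta^2=2\tau^3/3$ and $\int\Delta(x)\Delta(x-\tau)\,dx=\tau^3/6$. Therefore
$$\sum_n|\hat w(n)|^4=\|w*w\|_2^2=\frac{\tau^3}3\Big(38+16\cos\frac\pi8\Big).$$
It follows that
$$\gamma_4\ge R_4(w)=\frac{48\sin^4(t/2)\,Q}{\pi t^3\,(38+16\cos\frac\pi8)}.$$
At $t=0.68$ we have $\sin^4(t/2)>0.0123684$ and $Q>43.563$, while the denominator is less than $52.1391$. Thus $\gamma_4>0.49603$. This completes the proof of Theorem 4. ∎
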